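\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Total Variation Distance Estimation without a Common V-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domain reduction approximates the total variation (TV) distance between two probabilistic circuits that factor along the same v-tree. We give relative-approximation algorithms for models that have no such tree. The main one applies to two arbitrary, possibly ambiguous, probabilistic context-free grammars. For words of length $n$, input size $s$ and distance $d$, it runs in time $s^{O(\sqrt{\lambda})}\poly(1/\varepsilon)$, where $\lambda=\min\{n,\log(2/d)\}$. Enumeration and Monte Carlo sampling take time exponential in $\lambda$.

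The method is to reduce TV estimation to the evaluation of a random linear functional of $P-Q$. It also gives an FPRAS for circuits that may factor arbitrarily within the nodes of a tree of arity $O(\log s/\log\log s)$, and an FPRAS for mixtures of any number of affine subspaces of $\mathbb F_2^n$.
\end{abstract}

\section{Introduction}

A distribution on $[q]^n$ often has a description far shorter than its list of $q^n$ probabilities. Given two such descriptions, one would like to compute the \emph{total variation distance}
\[
\TV(P,Q)=\frac12\sum_x|P(x)-Q(x)|.
\]
If both distributions can be sampled and evaluated, an additive estimate is easy to obtain. A relative estimate is harder. The two mass functions may agree to many digits on almost every sample, and the distance may come from outcomes that are never drawn.

Exact computation is $\#\mathsf P$-complete already for product distributions~\cite{BGM23}. Relative approximation is possible for product distributions~\cite{FGJW23}, for Bayesian networks with a common structure and tractable inference~\cite{BGM24}, and for mixtures of a constant number of products~\cite{FFYZ26,Fu26}. Bhattacharyya, Cormode, Fu and Meel~\cite{BCFM26} recently gave an FPRAS for mixtures of any number of products. Their method, domain reduction, covers all pairs of smooth decomposable circuits that respect a common \emph{v-tree}, a binary tree prescribing how every product gate splits its variables.

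The v-tree is essential to that method. It ensures that the variables below each node influence the rest of the model through a space of small dimension, which can be sparsified. Many tractable models have no v-tree. The basic example is a probabilistic context-free grammar (PCFG), where each parse splits the word in its own way. In $P-Q$, contributions from different parses can cancel. This leads to the following question.
\begin{quote}
\centering
\emph{Can TV distance be approximated faster than by enumeration or sampling when the models mix many incompatible factorizations?}
\end{quote}

\paragraph{Our results.}
We show that it can for all context-free grammars.

\begin{theorem}[Informal]
Let $P$ and $Q$ be the distributions on words of length $n$ defined by two PCFGs. Let $s\ge n$ be the input size and $d=\TV(P,Q)$. With probability at least $1-\delta$, a randomized algorithm returns a $(1\pm\varepsilon)$-approximation of $d$ in time
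\[
s^{O(\sqrt\lambda)}\cdot\poly(1/\varepsilon)\cdot\log(2/\delta),\qquad \lambda=\min\{n,\log(2/d)\}.
\]
\end{theorem}

The grammars may be unrelated and ambiguous, and their rule probabilities are arbitrary. To our knowledge, the best previous bounds in this generality were $q^n$ by enumeration and $1/d$ by sampling, up to polynomial factors. Our bound is subexponential both in $n$ and in $\log(1/d)$.

The same method gives two fully polynomial schemes.
\begin{itemize}
\item Suppose the variables are arranged in a tree of arity $w$, and the circuits may combine the children of each node in any manner. Then TV distance can be approximated in $w^{O(w)}\poly(s,1/\varepsilon)$ operations (Theorem~\ref{thm:tree}). The case $w=2$ is the setting of~\cite{BCFM26}, and reducing to that case costs $s^{O(w)}$.
\item There is an FPRAS for the TV distance between mixtures of uniform distributions on affine subspaces of $\mathbb F_2^n$, with the number of components part of the input (Theorem~\ref{thm:affine}).
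\end{itemize}

These results fall short of an FPRAS for all grammars, or for all decomposable circuits. We prove neither such a scheme nor a hardness result excluding it.

\subsection{Technical overview}

Write $f=P-Q$. We look for a random function $\varphi$ such that $\E|\varphi(x)|\le1$ for every $x$ and $\ip f\varphi=\sum_xf(x)\varphi(x)$ can be computed exactly. Then $\E|\ip f\varphi|\le\|f\|_1$. Since the functional is linear, it respects every cancellation between parses, and we never have to locate them. Suppose that $|\ip f\varphi|\ge\|f\|_1/\Lambda$ with probability at least $1/\Lambda$. We then have a crude estimate of $\|f\|_1$. Such estimates for prefixes guide a random pruning of the prefix tree, which gives a $(1\pm\varepsilon)$-estimate at a cost polynomial in $\Lambda$.

\paragraph{Random grids.}
Cut the word into intervals, draw a list of candidate strings for each interval, and let $\varphi$ be supported on the Cartesian product of the lists. The span of a nonterminal partially overlaps at most two intervals. So $\ip f\varphi$ can be computed in time polynomial in the \emph{lengths} of the lists, although the grid has as many points as their \emph{product}. With $\sqrt n$ intervals of length $\sqrt n$, there are few enough choices of list lengths to guess the right ones. This gives the bound in terms of $n$.

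\paragraph{Sampling the lists from the grammars.}
Let $R=(P+Q)/2$ and suppose $d\ge2^{-L}$. The target distribution $|f|/\|f\|_1$ is at most $2^LR$, so steering $R$ towards it takes $L$ bits of information. We cut a parse tree into $O(\sqrt L)$ pieces, each needing only $O(\sqrt L\log s)$ of these bits. Given the types of the pieces, they are independent under $R$. Lists of $s^{O(\sqrt L)}$ samples per piece therefore suffice for the grid to contain a word typical of the target.

One difficulty remains. A piece of a parse tree may generate two separate intervals, and their contents may be strongly correlated, as in a palindrome. We cannot require both to come from the same sample, because that constraint would cross the other parses. Dropping it creates spurious pairs, which could carry too much weight. We resolve this by a dichotomy. If the correlation is moderate, the two intervals can be sampled separately. If it is strong, the correct importance weights are so small that the spurious pairs are harmless.

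\subsection{Related work}

\paragraph{TV distance and grammars.}
The closest work is~\cite{BCFM26}, whose bottom-up coreset construction we reuse in Section~\ref{sec:pc}. Over words of unbounded length, several exact distance problems for PCFGs are undecidable~\cite{HSN14}. Meel and de Colnet~\cite{MdC24} gave an FPRAS for counting the words of a given length in a context-free language. That problem has ambiguity but no cancellation.

\paragraph{Product sketches.}
Dell, Lapinskas and Meeks~\cite{DLM22} count the edges of a hypergraph by subsampling its vertex classes at guessed rates. Braverman and Ostrovsky~\cite{BO10} and Li, Woodruff and Yasuda~\cite{LWY21} sketch the $\ell_1$ norm of a tensor one mode at a time. With uniform sampling, our grid (Lemma~\ref{lem:uniform}) is a weighted version of these ideas. The bound in terms of $\log(1/d)$ needs in addition the decomposition of parse trees and the treatment of correlated intervals.

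\paragraph{Other tools.}
That crude estimates suffice for self-reducible problems is due to Sinclair and Jerrum~\cite{SJ89}. We use an estimator in the style of Knuth~\cite{Knu75}, which tolerates a few bad prefixes. We also use the circuit balancing of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR83}, and rejection sampling as in~\cite{HJMR10}. Section~\ref{sec:affine} combines the hashing of Valiant and Vazirani~\cite{VV86} with random quadratic phases. The latter resemble the random stabilizer states that Bravyi and Gosset~\cite{BG16} use to estimate Euclidean norms.

\section{Preliminaries}

\subsection{Problem Setup}

A \emph{circuit} over $x_1,\dots,x_n\in[q]$ is a directed acyclic graph with three kinds of gates. A leaf is a rational table in one variable. A sum gate takes a rational linear combination of children with equal scopes, where the \emph{scope} of a gate is the set of variables below it. A product gate multiplies two children with disjoint scopes. Thus all our circuits are smooth and decomposable. A circuit is \emph{monotone} if all its numbers are nonnegative. It is an \emph{interval circuit} if every scope is an interval of $[n]$.

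We write $s$ for the bit length of the input, and assume that $s$ is at least $2$, $n$, $q$ and the number of gates. The symbol $\log$ denotes the base-two logarithm.

The inside algorithm turns a PCFG in Chomsky normal form into a monotone interval circuit of polynomial size, with a sum gate for each nonterminal and span. After normalization, it computes the distribution conditioned on length $n$. Padding with a blank symbol handles length at most $n$ in the same way.

For $f:[q]^n\to\mathbb R$ let $\|f\|_1=\sum_x|f(x)|$. For a prefix $u$, let $f_u$ agree with $f$ on the words beginning with $u$ and vanish elsewhere. A \emph{subprobability} is a nonnegative function of total mass at most one.

\subsection{Random Tests and Block Products}

\begin{definition}[Test]
A \emph{test} is a random function $\varphi:[q]^n\to\mathbb R$ with $\E|\varphi(x)|\le1$ for every $x$. For $\Lambda\ge1$, it \emph{$\Lambda$-detects} $f$ if
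\[
\Pr\bigl[\,|\ip f\varphi|\ge\|f\|_1/\Lambda\,\bigr]\ge1/\Lambda .
\]
\end{definition}

Given a partition of the variables into \emph{blocks} $B_1,\dots,B_m$, a \emph{block product} is a function $\prod_jw_j(x_{B_j})$. A scope \emph{splits} a block if it meets the block without containing it.

\begin{lemma}[Evaluation]\label{lem:eval}
Let $f$ be computed by a circuit in which each scope splits at most $c$ blocks. Let $\varphi=\prod_jw_j$, where each $w_j$ is given by a list of at most $K$ nonzero values. Then $\ip f\varphi$ can be computed in $K^{2c+1}\poly(s)$ operations.
\end{lemma}
\begin{proof}
For each gate $g$ we compute a table, indexed by a listed assignment for each block that $g$ splits. Its entry is the sum of the value of $g$ over the assignments to the blocks contained in its scope, weighted by their $w_j$. A leaf is handled directly, and a sum gate entrywise. At a product gate, enumerate the listed assignments of the at most $2c$ blocks split by a child. Multiply the two child entries, and sum out, with their weights, those blocks that are contained in the scope of $g$. The output gate splits no block, and its entry is $\ip f\varphi$.
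\end{proof}

\begin{lemma}[Random Signs]\label{lem:signs}
Let $F$ be a real function on a finite set $Y_1\times\dots\times Y_m$, and let $\sigma_j:Y_j\to\{\pm1\}$ be independent and uniform. With probability at least $2^{-m}$,
$|\sum_yF(y)\prod_j\sigma_j(y_j)|\ge\max_y|F(y)|$.
\end{lemma}
\begin{proof}
Let $y^*$ attain the maximum. Write the sum as $a\,\sigma_m(y_m^*)+a'$, where $a$ and $a'$ do not involve $\sigma_m(y^*_m)$. By induction, $|a|\ge|F(y^*)|$ with probability at least $2^{1-m}$. At least one of $|a'+a|$ and $|a'-a|$ is at least $|a|$.
\end{proof}

\subsection{Balanced Generation}

The next lemma is the balancing construction of~\cite{VSBR83} in probabilistic form.

\begin{lemma}[Pieces]\label{lem:pieces}
Let the distribution $R$ be proportional to a monotone interval circuit of size $s$. In polynomial time one can construct $O(s^2)$ \emph{pieces}. Each piece $\theta$ has a scope made of one or two intervals and a distribution $R_\theta$ on that scope, and the following hold.
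\begin{enumerate}
\item One piece, the root, has distribution $R$.
\item A piece is either \emph{terminal}, with a single variable, or a mixture of at most $s$ \emph{rules}. A rule is a product of at most three pieces whose scopes partition that of $\theta$.
\item The recursion has depth at most $h=O(\log s)$.
\end{enumerate}
In particular, each $R_\theta$ and its marginals can be sampled and evaluated in polynomial time.
\end{lemma}
\begin{proof}
Delete the gates of mass zero and normalize the others. A gate $g$ now generates a distribution $R_g$ by a random derivation, in which a sum gate picks one child and a product gate expands both. A derivation visits each gate at most once. Let $|g|$ be the size of the scope of $g$. Let $a(g,e)$ be the probability that a derivation from $g$ visits $e$, computed by dynamic programming.

The pieces are the gates $g$, and the pairs $(g,e)$ with $a(g,e)>0$ and $|e|<|g|$. The distribution $R_{g,e}$ is that of the letters outside the scope of $e$, in a derivation from $g$ conditioned on visiting $e$. Its scope consists of at most two intervals. Below, factors with empty scope are omitted.

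Let $N=|g|\ge2$. Every derivation from $g$ visits exactly one product gate $t$ with $|t|>N/2$ whose children $t_1,t_2$ both have size at most $N/2$. Conditioning on it gives
\[
R_g=\sum_t a(g,t)\,R_{g,t}\,R_{t_1}R_{t_2}.
\]
For a pair $(g,e)$, let $N=|g|-|e|$. The path from $g$ to $e$ contains exactly one product gate $t$ with $|t|-|e|>N/2\ge|t_1|-|e|$, where $t_1$ is its child on the path. Hence
\[
R_{g,e}=\sum_t\frac{a(g,t)\,a(t_1,e)}{a(g,e)}\,R_{g,t}\,R_{t_1,e}\,R_{t_2}.
\]
All factors have at most $N/2$ variables, except possibly $R_{t_2}$ in the second formula, and that one is expanded by the first formula. So any two consecutive steps halve the scope.
\end{proof}

We add $n$ further terminal pieces, one for each variable, with the uniform distribution on $[q]$.

\section{Algorithm and Analysis}

\subsection{The Algorithm}

There are three procedures. The first converts tests into an accurate weighted sample. It assumes that $f$ can be evaluated, and that for each prefix $u$ we can sample $\ip{f_u}{\varphi_u}$ for some test $\varphi_u$.

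\begin{algorithm}[H]
\caption{$\textsc{Prune}(f,\Lambda,\gamma)$}
\begin{algorithmic}[1]
\STATE Set $T=\lceil\Lambda\ln((n+1)/\gamma)\rceil$ and $\Gamma=(n+1)\Lambda T$.
\STATE When $H(u)$ is first needed, set it to $\Lambda$ times the largest of $T$ independent samples of $|\ip{f_u}{\varphi_u}|$.
\STATE Set $\tau=\gamma^3H(\emptyset)/\Gamma$. If $\tau=0$, return $\omega=0$. Keep the empty prefix, with $\pi(\emptyset)=1$.
\FOR{each kept prefix $u$ of length less than $n$, and each $a\in[q]$}
\STATE Set $\pi(ua)=\min\{\pi(u),H(ua)/\tau\}$, and keep $ua$ with probability $\pi(ua)/\pi(u)$.
\STATE If more than $\Gamma^2/\gamma^5$ nonempty prefixes have been kept, return $\omega=0$.
\ENDFOR
\RETURN $\omega$, where $\omega(x)=1/\pi(x)$ on the kept words of length $n$ and $\omega(x)=0$ elsewhere.
\end{algorithmic}
\end{algorithm}

The second procedure builds a random block product. Its input is a partition of the variables into $m$ \emph{units}. Unit $j$ comes with a distribution $\rho_j$ on its assignments and an integer budget $b_j\ge0$. A unit is either a single block or a \emph{pair} of blocks. For a pair, write an assignment as $y=(y',y'')$, and let $\rho_j',\rho_j''$ be the two marginals of $\rho_j$. Call $y$ \emph{tied} if
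\[
\rho_j(y)\ge2^{b_j}\rho'_j(y')\rho''_j(y'').
\]
We write $\mathbf 1_y$ for the indicator function of $y$.

\begin{algorithm}[H]
\caption{$\textsc{Grid}$}
\begin{algorithmic}[1]
\FOR{$j=1$ \TO $m$}
\STATE Choose $a_j\in\{0,\dots,b_j\}$ uniformly, and draw $2^{a_j}$ independent samples from $\rho_j$.
\STATE For a single block, sum over all samples $y$ to form $w_j=\sum_y\dfrac{\mathbf 1_y}{2^{a_j}\rho_j(y)}$.
\STATE For a pair, sum over the tied samples $y$ to form $w'_j=\sum_y\dfrac{\rho''_j(y'')\,\mathbf 1_{y'}}{2^{a_j}\rho_j(y)}$ and $w''_j=\sum_y\dfrac{\mathbf 1_{y''}}{\rho''_j(y'')}$.
\ENDFOR
\STATE Multiply each value of each block function by an independent uniform sign.
\RETURN $2^{-m}$ times the product of the block functions.
\end{algorithmic}
\end{algorithm}

The third procedure chooses the units. It uses the pieces of $R$, and the bounds $k_0=O(\sqrt L)$ and $K=s^{O(\sqrt L)}$ of Lemma~\ref{lem:few} below.

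\begin{algorithm}[H]
\caption{$\textsc{GrammarTest}(R,L)$}
\begin{algorithmic}[1]
\STATE Set $b=\lceil\log(8k_02^{k_0}K)\rceil$.
\STATE Choose $k\in[k_0]$ and pieces $\theta_1,\dots,\theta_k$ uniformly. If their scopes do not partition $[n]$, return $0$.
\STATE Make each one-interval piece $\theta$ a single block, with distribution $R_\theta$ and budget $2b$.
\STATE For each two-interval piece $\theta$, toss a coin. On heads, make it a pair with distribution $R_\theta$ and budget $b$. On tails, make it two single blocks, each with its marginal of $R_\theta$ and budget $2b$.
\RETURN the output of \textsc{Grid} on these units.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{theorem}[Correctness and Complexity]\label{thm:main}
Let $P$ and $Q$ be distributions computed by monotone interval circuits of total size $s$. Let $d=\TV(P,Q)$ and $\lambda=\min\{n,\log(2/d)\}$, with $\lambda=n$ if $d=0$. Given $\varepsilon,\delta\in(0,1/2)$, a randomized algorithm has the following guarantee. With probability at least $1-\delta$, it outputs $\widetilde d$ with $|\widetilde d-d|\le\varepsilon d$ and stops within time $s^{O(\sqrt\lambda)}\poly(1/\varepsilon)\log(1/\delta)$.
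\end{theorem}

We analyze the three procedures in order.

\begin{lemma}[Pruning]\label{lem:prune}
Let $\varepsilon,\eta\in(0,1)$ and $\gamma=\varepsilon\eta/16$. The procedure \textsc{Prune} uses $\poly(n,q,\Lambda,1/\gamma)$ tests and operations, and $\E\,\omega(x)\le1$ for every $x$.

Call a prefix $u$ \emph{bad} if $\varphi_u$ does not $\Lambda$-detect $f_u$. Suppose that the words with a bad prefix contribute at most $\gamma\|f\|_1$ to $\|f\|_1$. Then for every fixed function $g$ with $|g|\le|f|$,
\[
\Pr\Bigl[\,\Bigl|\sum_x\omega(x)g(x)-\sum_xg(x)\Bigr|>\varepsilon\|f\|_1\Bigr]\le\eta .
\]
\end{lemma}
\begin{proof}
The cutoff in line 6 bounds the cost. Regard all values $H(u)$ as drawn in advance, and ignore the cutoff for now. Given $H$ with $\tau>0$, a prefix $u$ is kept with probability $\pi(u)$. Thus $\E[\omega(x)\mid H]\le1$, with equality when $\pi(x)>0$. The cutoff can only decrease $\omega$.

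Put $Z(u)=\|f_u\|_1$ and $Z=\|f\|_1$. We may assume $Z>0$, and then the empty prefix is not bad. We always have $\E H(u)\le\Lambda TZ(u)$. If $u$ is not bad, then
\[
\Pr[H(u)<Z(u)]\le(1-1/\Lambda)^T\le\gamma/(n+1).
\]
Since $\sum_uZ(u)=(n+1)Z$, Markov's inequality shows that with probability at least $1-3\gamma$,
\begin{equation}\label{eq:H}
\frac{\gamma^3Z}{\Gamma}\le\tau\le\frac{\gamma^2Z}{n+1}
\qquad\text{and}\qquad
\sum_uH(u)\le\frac{\Gamma Z}{\gamma}.
\end{equation}
Given \eqref{eq:H}, the expected number of kept nonempty prefixes is at most $\sum_uH(u)/\tau\le\Gamma^2/\gamma^4$. So the cutoff is reached with probability at most $\gamma$.

Call a word $x$ with $f(x)\neq0$ \emph{safe} if $H(u)\ge Z(u)$ for all its prefixes $u$. The expected $|f|$-mass of the unsafe words is at most $2\gamma Z$. Their contribution to the error is at most $\sum_{x\text{ unsafe}}(\omega(x)+1)|f(x)|$, whose expectation is at most $4\gamma Z$. It exceeds $\varepsilon Z/2$ with probability at most $8\gamma/\varepsilon$.

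Now fix $H$ satisfying \eqref{eq:H}. Since $Z(u)$ does not increase along a path, every prefix $u$ of a safe word has $\pi(u)\ge\min\{1,Z(u)/\tau\}$. If two safe words, possibly equal, have longest common prefix $u$, the covariance of their weights is $1/\pi(u)-1\le\tau/Z(u)$. The contribution of the safe words to the error therefore has mean zero and variance at most
\[
\sum_{u:Z(u)>0}Z(u)^2\cdot\frac{\tau}{Z(u)}=(n+1)\tau Z\le\gamma^2Z^2 .
\]
Its absolute value exceeds $\varepsilon Z/2$ with probability at most $4\gamma^2/\varepsilon^2$. The total failure probability is at most $4\gamma+8\gamma/\varepsilon+4\gamma^2/\varepsilon^2\le16\gamma/\varepsilon=\eta$.
\end{proof}

For an ordered partition of the variables, write a word as $y=(y_1,\dots,y_m)$. We write $\nu(y_{\le j})$ for the marginal of a distribution $\nu$ on the first $j$ parts.

\begin{lemma}[Grid Guarantee]\label{lem:grid}
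The output of \textsc{Grid} is a test. Let $f\ne0$, and suppose that a distribution $\nu$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] $\nu\le A|f|/\|f\|_1$.
\item[(b)] For each $j$ there is a subprobability $\alpha_j$ with
$\nu(y_{\le j})\le\frac{2^{b_j}}{4m}\,\alpha_j(y_{<j})\,\rho_j(y_j)$ for all $y$.
\item[(c)] If unit $j$ is a pair, then $y_j$ is tied whenever $\nu(y)>0$.
\end{enumerate}
Then the test $\Lambda$-detects $f$ for $\Lambda=A(16m\beta)^m$, where $\beta=1+\max_jb_j$.
\end{lemma}
\begin{proof}
Let $W$ be the product of the block functions before the signs are applied. For a single block, $\E w_j(y)\le1$. For a pair, expand $w'_j(y')w''_j(y'')$ as a sum over two samples. The terms that use one sample twice have total expectation at most one. A tied sample adds at most $2^{-a_j-b_j}/\rho'_j(y')$ to $w'_j(y')$. So the terms that use two different samples have total expectation at most $2^{2a_j}2^{-a_j-b_j}\le1$. The units are independent, so $\E W(x)\le2^m$, and the output is a test.

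For $y$ in the support of $\nu$, define $r_j(y)=\nu(y_j\mid y_{<j})/\rho_j(y_j)$. Under $\nu$, the event $r_j<1/(4m)$ has probability at most $1/(4m)$. By (b), the event $r_j>2^{b_j}$ implies $\nu(y_{<j})<\alpha_j(y_{<j})/(4m)$, so it too has probability at most $1/(4m)$. Hence the set
\[
Y=\{y:\ 1/(4m)\le r_j(y)\le2^{b_j}\text{ for all }j\}
\]
has $\nu(Y)\ge1/2$. For $y\in Y$ put $a_j(y)=\max\{0,\lceil\log r_j(y)\rceil\}$. Then $a_j(y)\le b_j$, and $r_j(y)/2^{a_j(y)}$ lies in $[1/(4m),1]$.

For the analysis, select a grid point by rejection sampling. Having selected $y_{<j}$, scan the samples of unit $j$. Accept a sample with probability $r_j/2^{a_j}$ if this number is at most one, and reject it otherwise. Let $y_j$ be the first accepted sample; if there is none, the selection fails. Each sample is accepted with the same overall probability $p\le2^{-a_j}$. So a value $y_j$ with $r_j\le2^{a_j}$ is selected with probability
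\[
\sum_{i=0}^{2^{a_j}-1}(1-p)^i\,2^{-a_j}\nu(y_j\mid y_{<j})\ \ge\ \tfrac12\,\nu(y_j\mid y_{<j}),
\]
using $(1-p)^i\ge1-ip$. For $y\in Y$, consider the event that $a_j=a_j(y)$ for all $j$ and $y$ is selected. It has probability at least $(2\beta)^{-m}\nu(y)$. These events are disjoint, so one of them occurs with probability at least $\frac12(2\beta)^{-m}$.

Suppose it occurs for $y$. By (c), every selected sample contributes to its block functions. Therefore
\[
W(y)\ge\prod_j\frac1{2^{a_j}\rho_j(y_j)}=\frac1{\nu(y)}\prod_j\frac{r_j(y)}{2^{a_j}}\ge\frac{(4m)^{-m}}{\nu(y)} .
\]
By (a), $|f(y)|W(y)\ge\|f\|_1/(A(4m)^m)$. There are at most $2m$ blocks. Applying Lemma~\ref{lem:signs} to $fW$, we find that $|\ip f\varphi|\ge\|f\|_1/(A(8m)^m)$ with overall probability at least $\frac12(8\beta)^{-m}$. Since $A\ge1$, the claim follows.
\end{proof}

\begin{lemma}[Uniform Grids]\label{lem:uniform}
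Fix $m$ blocks, each having at most $K$ assignments. There is a block-product test, samplable in time $\poly(m,K)$, that $\Lambda$-detects every function, with $\Lambda=(2m\log2K)^{O(m)}$.
\end{lemma}
\begin{proof}
Use single blocks, uniform distributions $\rho_j$, and $b_j=\lceil\log(4mK)\rceil$. Lemma~\ref{lem:grid} applies with $\nu=|f|/\|f\|_1$, $A=1$ and $\alpha_j(y_{<j})=\nu(y_{<j})$. The zero function is detected by every test.
\end{proof}

The next lemma spreads a likelihood ratio of $2^L$ over about $\sqrt L$ pieces.

\begin{lemma}[Few Pieces]\label{lem:few}
There are bounds $k_0=O(\sqrt L)$ and $K=s^{O(\sqrt L)}$, computable from $s$ and $L\ge1$, with the following property. Let $R$ be as in Lemma~\ref{lem:pieces}, and let $\mu\le2^LR$ be any distribution. Then there are $k\le k_0$ pieces $\theta_1,\dots,\theta_k$ whose scopes partition $[n]$, a distribution $\nu\le K\mu$, and subprobabilities $\alpha_j$ such that
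\begin{equation}\label{eq:few}
\nu(y_{\le j})\le K\,\alpha_j(y_{<j})\,R_{\theta_j}(y_j)\qquad\text{for all }j\text{ and }y.
\end{equation}
\end{lemma}
\begin{proof}
Generate a word from the root piece, expanding nodes in depth-first order. Each step chooses a rule, or a letter at a terminal piece. Let $z$ be the sequence of choices, $R(z)$ its probability, and $x(z)$ the resulting word. Lift $\mu$ to such sequences by
\[
\mu(z)=R(z)\,\frac{\mu(x(z))}{R(x(z))}.
\]
Under $R$, the ratio $M_t=\mu(z_{\le t})/R(z_{\le t})$ is a nonnegative martingale with $M_0=1$ and $M_t\le2^L$.

Set $\ell=\sqrt L\log s$ and $r=\lfloor L/\ell\rfloor$. Define the \emph{level} at time $t$ by
\[
i(z_{\le t})=\max_{t'\le t}\bigl\lfloor(\log M_{t'})/\ell\bigr\rfloor\in\{0,\dots,r\}.
\]
By the maximal inequality, the final level is at least $i$ with $R$-probability at most $2^{-i\ell}$. Hence
\begin{equation}\label{eq:level}
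M_t\le2^{\ell}\,2^{\ell\, i(z_{\le t})}
\qquad\text{and}\qquad
\E_R\,2^{\ell\, i(z)}\le r+1 .
\end{equation}

Mark a node if the choice made there raises the level. There are at most $r$ marked nodes. The \emph{skeleton} of $z$ consists of these nodes and their ancestors, with the choices made at them. It is a union of at most $r$ paths from the root, so it has at most $r(h+1)=O(\sqrt L)$ nodes. The number of possible skeletons is thus bounded by some $N=s^{O(\sqrt L)}$. Fix a skeleton of $\mu$-probability at least $1/N$. Let $\nu$ be the distribution of $x(z)$ under $\mu$, conditioned on that skeleton. Then $\nu\le N\mu$.

The \emph{frontier} consists of the terminal nodes in the skeleton and the children of skeleton nodes that lie outside the skeleton. If the skeleton is empty, the frontier is the root. It has $O(\sqrt L)$ nodes, whose scopes partition $[n]$. List them in depth-first order.

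If the $j$th frontier node is a terminal node of the skeleton, let $\theta_j$ be the uniform piece on its variable. Then \eqref{eq:few} holds with $\alpha_j(y_{<j})=\nu(y_{<j})$, provided $K\ge q$.

Otherwise, let $\theta_j$ be the piece at that node. Consider any $z$ with the fixed skeleton. Let $z'$ be the choices made before the node, and $z''$ the choices made in its subtree. No node of this subtree is marked, so the level does not change during $z''$. By \eqref{eq:level},
\[
\mu(z'z'')\le2^\ell\cdot2^{\ell\, i(z')}R(z')\cdot R(z''\mid z').
\]
The sequence $z'$ determines $y_{<j}$. Summing the last factor over the sequences $z''$ that yield $y_j$ gives at most $R_{\theta_j}(y_j)$. Define $\alpha_j(y_{<j})$ as the sum of $2^{\ell\, i(z')}R(z')/(r+1)$ over those $z'$ that arise in this way and yield $y_{<j}$. All these sequences end just before the same position in the tree, so they are mutually exclusive events. By \eqref{eq:level}, $\alpha_j$ is a subprobability. Thus \eqref{eq:few} holds with $K=qN(r+1)2^\ell=s^{O(\sqrt L)}$.
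\end{proof}

\begin{lemma}[Grammar Test]\label{lem:grammar}
Let $R$ be as in Lemma~\ref{lem:pieces}, and let $1\le L\le3s^2$. The output $\varphi$ of $\textsc{GrammarTest}(R,L)$ is a test that $s^{O(\sqrt L)}$-detects every $f$ with $|f|\le2^L\|f\|_1R$. If $f$ has an interval circuit of size $O(s)$, then $\ip f\varphi$ can be sampled in time $s^{O(\sqrt L)}$.
\end{lemma}
\begin{proof}
A mixture of tests is a test. All blocks are intervals, so an interval scope splits at most two of them. Each block function has at most $2^{2b}=s^{O(\sqrt L)}$ nonzero values. Lemma~\ref{lem:eval} gives the time bound.

Assume $f\neq0$, and apply Lemma~\ref{lem:few} to $\mu=|f|/\|f\|_1$. For each two-interval piece $\theta_j$, record whether $y_j$ is tied for $R_{\theta_j}$ with budget $b$. Let $\widehat\nu$ be $\nu$ conditioned on the most likely record, so that $\widehat\nu\le2^{k_0}\nu$. With probability $s^{-O(\sqrt L)}$, the procedure picks $\theta_1,\dots,\theta_k$ and makes pairs of exactly the pieces recorded as tied. We check the conditions of Lemma~\ref{lem:grid} for $\widehat\nu$ in that event.

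Condition (a) holds with $A=2^{k_0}K$, and (c) holds by construction. There are $m\le2k_0$ units, so \eqref{eq:few} and the choice of $b$ give
\[
\widehat\nu(y_{\le j})\le\frac{2^b}{4m}\,\alpha_j(y_{<j})\,R_{\theta_j}(y_j).
\]
This is (b) for every piece that forms one unit. Now take a piece that forms two units, with marginals $\rho'$ and $\rho''$. It is untied on the support of $\widehat\nu$, so for all $y$,
\[
\widehat\nu(y_{<j},y_j',y_j'')\le\frac{2^{2b}}{4m}\,\alpha_j(y_{<j})\,\rho'(y_j')\,\rho''(y_j'').
\]
This is (b) for its second unit, with the subprobability $\alpha_j\rho'$. Summing over $y_j''$ gives (b) for its first unit. Finally, $m=O(\sqrt L)$ and $m,b\le\poly(s)$, so Lemma~\ref{lem:grid} gives $\Lambda=s^{O(\sqrt L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varepsilon<q^{-n}$, enumerate all words. Otherwise put $f=P-Q$ and $R=(P+Q)/2$, so that $|f|\le2R$ and $\|f\|_1=2d$. For each $L\in[n]$ we construct a nonnegative estimator that takes time $s^{O(\sqrt L)}\poly(1/\varepsilon)$ and has two properties:
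\begin{enumerate}
\item[(i)] its expectation is at most $d$;
\item[(ii)] if $d\ge2^{-L}$, it is within $\varepsilon d$ of $d$ with probability at least $3/4$.
\end{enumerate}

If $L<\log^2s$, average $|f(x)|/(2R(x))\in[0,1]$ over $\lceil4\cdot2^L/\varepsilon^2\rceil$ samples from $R$. Each term has mean $d$ and variance at most $d$, so both properties hold. The time bound follows from $2^L\le s^{\sqrt L}$.

If $L\ge\log^2s$, put $\gamma=\varepsilon/64$ and $L'=L+\log(1/\gamma)\le3s^2$. For a prefix $u$ of positive probability $R(u)$, let $\varphi_u$ be the output of $\textsc{GrammarTest}(R(\cdot\mid u),L')$. If $R(u)=0$, then $f_u=0$ and we take $\varphi_u=0$. Circuits for $R_u$ and $f_u$ are obtained by zeroing leaf entries. Run \textsc{Prune} with the $\Lambda$ of Lemma~\ref{lem:grammar}, and output $\frac12\sum_x\omega(x)|f(x)|$. Property (i) follows from Lemma~\ref{lem:prune}.

Suppose $d\ge2^{-L}$. If $\|f_u\|_1\ge\gamma\|f\|_1R(u)>0$, then
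\[
\frac{|f_u|}{\|f_u\|_1}\le\frac{2R(u)\,R(\cdot\mid u)}{2\gamma d\,R(u)}\le2^{L'}R(\cdot\mid u),
\]
so $u$ is not bad. Every bad prefix therefore has $\|f_u\|_1<\gamma\|f\|_1R(u)$. Summing over the minimal bad prefixes shows that their words contribute at most $\gamma\|f\|_1$. Lemma~\ref{lem:prune} with $\eta=1/4$ and $g=|f|$ gives (ii). The time is $s^{O(\sqrt{L'})}\poly(1/\varepsilon)$. This has the required form, because
\[
s^{\sqrt{\log(1/\gamma)}}\le2^{\log^2s+\log(1/\gamma)}\le s^{\sqrt L}/\gamma .
\]

For $L=1,2,\dots,n$, let $D_L$ be the median of $O(\log(n/\delta))$ runs. Stop and output $D_L$ as soon as $D_L\ge4\cdot2^{-L}$. By (i), (ii) and Markov's inequality, the following holds for all $L$ with probability at least $1-\delta/2$: we have $D_L\le4d$, and $|D_L-d|\le\varepsilon d$ whenever $d\ge2^{-L}$. On this event, stopping at $L$ implies $d\ge2^{-L}$, so the output is accurate. Moreover, the search goes no further than $L=\lceil\log(8/d)\rceil$.

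If no $L\le n$ stops the search, then $d<2^{3-n}$ and so $n=O(\lambda)$. In that case cut $[n]$ into at most $\lceil\sqrt n\rceil$ intervals of length at most $\lceil\sqrt n\rceil$. The test of Lemma~\ref{lem:uniform} has $\Lambda=s^{O(\sqrt n)}$ and leaves no prefix bad. By Lemma~\ref{lem:eval} it is evaluated in time $s^{O(\sqrt n)}$. Run \textsc{Prune} with this test $O(\log(1/\delta))$ times, and output the median of the estimates.

All numbers in these computations are rationals of bit length polynomial in the number of operations, so the bounds also hold for bit complexity.
\end{proof}

\section{Extension to Probabilistic Circuits}\label{sec:pc}

\subsection{Scopes that Split Few Blocks}

Lemma~\ref{lem:uniform} does not use intervals. Combining it with Lemmas~\ref{lem:eval} and~\ref{lem:prune}, exactly as at the end of the last proof, gives the following.

\begin{theorem}\label{thm:blocks}
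Let $P$ and $Q$ be computed by circuits of total size $s$. Suppose we are given a partition of the variables into $m$ blocks, each with at most $K$ assignments, such that every scope splits at most $c\ge1$ blocks. Then $\TV(P,Q)$ can be approximated within a factor $1\pm\varepsilon$, with probability at least $1-\delta$, in time
\[
K^{O(c)}\,(2m\log2K)^{O(m)}\,\poly(s,1/\varepsilon)\log(2/\delta).
\]
\end{theorem}

For example, suppose every scope is a union of a bounded number of intervals, as for multiple context-free grammars of bounded fan-out. Blocks of length about $\sqrt n$ give time $s^{O(\sqrt n)}$. Or suppose every scope is a rectangle in a $\sqrt n\times\sqrt n$ image, as in the architecture of Poon and Domingos~\cite{PD11}. Square blocks of side about $n^{1/6}$ have $c=O(n^{1/3})$ and give time $s^{O(n^{2/3})}$.

\subsection{Trees of Large Arity}

Let $\mathcal T$ be a rooted tree whose leaves are the variables and whose internal nodes have between $2$ and $w$ children. Let $S_u$ be the set of variables below a node $u$. A circuit \emph{conforms} to $\mathcal T$ if each scope is a single variable or a union of sets $S_v$ over some children $v$ of one node. Different gates may group the children of a node differently.

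We use two standard facts.
\begin{itemize}
\item \emph{Nets}~\cite{HW87,BEHW89}. Consider a family of events of VC dimension $O(s)$, each of probability at least $1/\Lambda$. With probability at least $1-\eta/2$, a sample of size $O(s\Lambda\log(2\Lambda/\eta))$ hits all of them.
\item \emph{Lewis-weight sampling}~\cite{CP15}. Consider a finite weighted set and a space of functions on it of dimension at most $s$. In polynomially many operations, one can find a reweighted subset of size $O(s\log s\cdot\varepsilon_0^{-2}\log(1/\eta))$. With probability at least $1-\eta$, it preserves the weighted $\ell_1$ norm of every function in the space within $1\pm\varepsilon_0$.
\end{itemize}

\begin{theorem}\label{thm:tree}
Let $P$ and $Q$ be computed by circuits of total size $s$ that conform to a given tree of arity $w$. Then $\TV(P,Q)$ can be approximated within a factor $1\pm\varepsilon$, with probability at least $1-\delta$, in $w^{O(w)}\poly(s,1/\varepsilon)\log(2/\delta)$ arithmetic operations. For $w=O(\log s/\log\log s)$ this is an FPRAS.
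\end{theorem}
\begin{proof}
Put $f=P-Q$, and let $V_u$ be the span of the gates with scope $S_u$. Every scope is contained in $S_u$, contains $S_u$, or is disjoint from it. Hence a product gate whose scope strictly contains $S_u$ has a child whose scope contains $S_u$. By induction on the gates, fixing the variables outside $S_u$ turns $f$ into an element of $V_u$.

Set $\varepsilon_0=\varepsilon/(8n)$ and $\eta=1/(12n)$. Let $M=\poly(s,1/\varepsilon)$ be at least $s$ and at least the Lewis-weight sample size. Working bottom-up, we construct for each node $u$ a nonnegative weight function $c_u$ on the assignments to $S_u$, with at most $M$ nonzero values. At a leaf, $c_u=1$. We track
\[
F=\sum_x|f(x)|\prod_uc_u(x_{S_u}),
\]
where $u$ ranges over the processed nodes that have no processed parent. Initially $F=\|f\|_1$.

Consider the next node $u$, and let $c$ be the product of the weights of its children. Then $F=\sum_yc(y)G(y)$, where $y$ ranges over assignments to $S_u$. Here $G$ is a nonnegative combination of absolute values of elements of $V_u$, and it is fixed before $u$ is processed. Identify the support of $c$ with a subset of $[M]^w$. Regard $\mathcal V=\{cv:v\in V_u\}$ as a space of functions on $[M]^w$, of dimension at most $s$. Take the children of $u$ as blocks. A scope inside $S_u$ splits at most one of them, so Lemma~\ref{lem:eval} evaluates block products against $\mathcal V$ in polynomial time. Let $\Lambda=(2w\log2M)^{O(w)}$ be valid in Lemma~\ref{lem:uniform} for up to $w+1$ blocks of size $M$.

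\emph{Finding a good basis.} This step follows the conditioning argument of Sohler and Woodruff~\cite{SW11}. Draw $N=O(s\Lambda\log(2\Lambda/\eta))$ tests $\varphi_i$ from Lemma~\ref{lem:uniform}, and set $\|v\|_*=(\sum_i\ip v{\varphi_i}^2)^{1/2}$. We claim that, with probability at least $1-\eta$,
\begin{equation}\label{eq:cond}
\|v\|_1/\Lambda\le\|v\|_*\le B\|v\|_1\quad\text{for all }v\in\mathcal V,\qquad B=2sN/\eta .
\end{equation}
The event $|\ip v\varphi|\ge\|v\|_1/\Lambda$ is a union of two halfspaces in the dual of $\mathcal V$. These events have VC dimension $O(s)$, so the net theorem gives the lower bound. For the upper bound, take an Auerbach basis $(e_j)$ of $\mathcal V$. This means that $\|e_j\|_1=1$ and that every $v$ has coefficients of absolute value at most $\|v\|_1$. By Markov's inequality, $\sum_{i,j}|\ip{e_j}{\varphi_i}|\le B$ with probability at least $1-\eta/2$. The claim follows.

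From the test values of the gates, compute a basis $(v_j)$ of $\mathcal V$ that is orthonormal for $\|\cdot\|_*$. By \eqref{eq:cond}, $\|v_j\|_1\le\Lambda$. Writing $\Sigma(y)=\sum_j|v_j(y)|$, we also get $|v(y)|\le B\|v\|_1\Sigma(y)$ for all $v\in\mathcal V$. Summing over the terms of $G$ gives
\[
c(y)G(y)\le BF\,\Sigma(y).
\]

\emph{Sampling.} Apply Lemma~\ref{lem:prune} to the function $(j,y)\mapsto v_j(y)$ on $[M]^{w+1}$, whose norm is at most $s\Lambda$. Use the tests of Lemma~\ref{lem:uniform}, accuracy $\varepsilon_0/(Bs\Lambda)$ and failure probability $\eta$. With the convention $0/0=0$, define
\[
c'(y)=c(y)\sum_j\omega(j,y)\frac{|v_j(y)|}{\Sigma(y)},
\qquad
g(j,y)=\frac{c(y)G(y)}{BF\,\Sigma(y)}\,|v_j(y)| .
\]
The algorithm computes $c'$, while $g$ appears only in the analysis. Since $0\le g(j,y)\le|v_j(y)|$, the lemma applies to $g$. Multiplying its conclusion by $BF$ gives $|\sum_yc'(y)G(y)-F|\le\varepsilon_0F$.

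\emph{Reducing the domain.} Apply Lewis-weight sampling to $c'$ and $V_u$, and call the result $c_u$. This changes $\sum_yc'(y)G(y)$ by a factor $1\pm\varepsilon_0$.

There are fewer than $n$ internal nodes, so all steps succeed with probability at least $1-3n\eta=3/4$. The final value $F=\sum_xc_{\mathrm{root}}(x)|f(x)|$ can be computed directly. It lies within a factor $(1\pm\varepsilon_0)^{2n}$, and hence $1\pm\varepsilon$, of $2\TV(P,Q)$. Taking a median reduces the failure probability to $\delta$. One run costs $\poly(\Lambda,s,1/\varepsilon)$ operations. Finally, $t^w\le w!\,e^t$ for $t\ge0$, so $\Lambda\le w^{O(w)}\poly(M)$.
\end{proof}

\section{Application to Mixtures of Affine Subspaces}\label{sec:affine}

Mixtures of uniform distributions on affine subspaces of $\mathbb F_2^n$ generalize the mixtures of subcubes studied in~\cite{FFYZ26}. They need not have small structured circuits. For example, take a linear code whose distance and dual distance are both $\Omega(n)$. Every v-tree has a node with $\Omega(n)$ variables that are uniform on the code and are determined by the remaining variables. The rank across that cut is exponential. For this class, however, there is a test with polynomial $\Lambda$.

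\begin{theorem}[FPRAS for mixtures of affine subspaces]\label{thm:affine}
Let
\[
f(x)=\sum_{i=1}^kc_i\,\mathbf 1_{V_i}(x)\,(-1)^{p_i(x)},
\]
where $c_i\in\mathbb Q$, each $V_i\subseteq\mathbb F_2^n$ is an affine subspace given by equations, and each $p_i$ is a polynomial of degree at most two over $\mathbb F_2$. There is an FPRAS for $\|f\|_1$, with $k$ part of the input. In particular, there is an FPRAS for the TV distance between two mixtures of uniform distributions on affine subspaces.
\end{theorem}
\begin{proof}
Choose $j\in\{0,\dots,n\}$ uniformly. Let $U$ be the solution set of $j$ uniformly random affine equations, and let $p$ be a uniformly random polynomial of degree at most two. Put
\[
\varphi(x)=2^j\,\mathbf 1_U(x)\,(-1)^{p(x)}.
\]
Then $\E|\varphi(x)|=1$. For every prefix $u$, the value $\ip{f_u}\varphi$ is a combination of $k$ sums of a quadratic sign over an affine subspace. Each such sum can be computed exactly in polynomial time~\cite{EK90}. By Lemma~\ref{lem:prune} and the median trick, it suffices to show that $\varphi$ $\Lambda$-detects every function $g$, with $\Lambda=11(n+1)$.

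Sort the values of $|g|$ as $t_1\ge t_2\ge\cdots$. Since $\sum_{r\le2^n}1/r\le n+1$, some $r$ has $t_r\ge\|g\|_1/((n+1)r)$. With probability $1/(n+1)$ we choose $j=\lfloor\log r\rfloor$. The events $x\in U$ are pairwise independent. So the number of the top $2^j$ points that lie in $U$ has mean one and second moment at most two, and it is positive with probability at least $1/2$. In that case
\[
\sigma^2:=\sum_{x\in U}\bigl(2^jg(x)\bigr)^2\ge\Bigl(\frac{\|g\|_1}{2(n+1)}\Bigr)^2.
\]

The signs $(-1)^{p(x)}$ are four-wise independent. To see this, take at most four distinct points and translate any one of them to the origin. By averaging, some linear form $\ell_1$ equals one on all but at most one of the others. Choose $\ell_2$ equal to one on the remaining point, if there is one. On these points, $(1+\ell_1)(1+\ell_2)$ is the indicator of the origin.

Consequently $X=\ip g\varphi$ satisfies $\E[X^2\mid j,U]=\sigma^2$ and $\E[X^4\mid j,U]\le3\sigma^4$. The Paley--Zygmund inequality gives $|X|\ge\sigma/2$ with probability at least $3/16$. Altogether, $|X|\ge\|g\|_1/(4(n+1))$ with probability at least $3/(32(n+1))\ge1/\Lambda$.
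\end{proof}

\begin{thebibliography}{BCFM26}

\bibitem[BCFM26]{BCFM26} A.~Bhattacharyya, G.~Cormode, Y.~Fu, and K.~S. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707, 2026.

\bibitem[BEHW89]{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36(4), 1989.

\bibitem[BG16]{BG16} S.~Bravyi and D.~Gosset. Improved classical simulation of quantum circuits dominated by Clifford gates. \emph{Phys. Rev. Lett.}, 116, 2016.

\bibitem[BGM+23]{BGM23} A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and N.~V. Vinodchandran. On approximating total variation distance. In \emph{IJCAI}, 2023.

\bibitem[BGM+24]{BGM24} A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and N.~V. Vinodchandran. Total variation distance meets probabilistic inference. In \emph{ICML}, 2024.

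\bibitem[BO10]{BO10} V.~Braverman and R.~Ostrovsky. Measuring independence of datasets. In \emph{STOC}, 2010.

\bibitem[CP15]{CP15} M.~B. Cohen and R.~Peng. $\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.

\bibitem[DLM22]{DLM22} H.~Dell, J.~Lapinskas, and K.~Meeks. Approximately counting and sampling small witnesses using a colorful decision oracle. \emph{SIAM J. Comput.}, 51(4), 2022.

\bibitem[EK90]{EK90} A.~Ehrenfeucht and M.~Karpinski. The computational complexity of (XOR, AND)-counting problems. Technical report, ICSI, 1990.

\bibitem[FFYZ26]{FFYZ26} W.~Feng, Y.~Fu, M.~Yang, and A.~Zhang. On computing total variation distance between mixtures of product distributions. arXiv:2605.03839, 2026.

\bibitem[FGJW23]{FGJW23} W.~Feng, H.~Guo, M.~Jerrum, and J.~Wang. A simple polynomial-time approximation algorithm for the total variation distance between two product distributions. \emph{TheoretiCS}, 2, 2023.

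\bibitem[Fu26]{Fu26} Y.~Fu. On deterministically computing total variation distance via zonotope compression. arXiv:2609.24235, 2026.

\bibitem[HJMR10]{HJMR10} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inf. Theory}, 56(1), 2010.

\bibitem[HSN14]{HSN14} C.~de~la Higuera, J.~Scicluna, and M.-J. Nederhof. On the computation of distances for probabilistic context-free grammars. arXiv preprint, 2014.

\bibitem[HW87]{HW87} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.

\bibitem[Knu75]{Knu75} D.~E. Knuth. Estimating the efficiency of backtrack programs. \emph{Math. Comp.}, 29, 1975.

\bibitem[LWY21]{LWY21} Y.~Li, D.~P. Woodruff, and T.~Yasuda. Exponentially improved dimensionality reduction for $\ell_1$: subspace embeddings and independence testing. In \emph{COLT}, 2021.

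\bibitem[MdC24]{MdC24} K.~S. Meel and A.~de~Colnet. \#CFG and \#DNNF admit FPRAS. arXiv:2406.18224, 2024.

\bibitem[PD11]{PD11} H.~Poon and P.~Domingos. Sum-product networks: a new deep architecture. In \emph{UAI}, 2011.

\bibitem[SJ89]{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inf. Comput.}, 82(1), 1989.

\bibitem[SW11]{SW11} C.~Sohler and D.~P. Woodruff. Subspace embeddings for the $L_1$-norm with applications. In \emph{STOC}, 2011.

\bibitem[VSBR83]{VSBR83} L.~G. Valiant, S.~Skyum, S.~Berkowitz, and C.~Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.}, 12(4), 1983.

\bibitem[VV86]{VV86} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theor. Comput. Sci.}, 47, 1986.

\end{thebibliography}

\end{document}
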